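\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Circ}{\mathfrak{C}}
\newcommand{\BD}{\mathfrak{BD}}
\newcommand{\Bd}{\mathfrak{B}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Baire}{\mathscr{N}}
\newcommand{\Small}{\mathscr{R}}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\dist}{\mathsf{dist}_q}
\newcommand{\prop}{\mathsf{\Lambda}^{\ast}}
\newcommand{\spec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\com}[2]{\mathsf{c}_{#1}(#2)}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
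\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Inductive limits and the spectral propinquity]{Bunce-Deddens algebras, and all unital separable inductive limits, as spectral propinquity limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L89, 46L87, 58B34}
\keywords{Spectral propinquity, metric spectral triples, Lip-norms, inductive limits, Bunce-Deddens algebras, quasicentral approximate units}

\begin{abstract}
We show that every Bunce-Deddens algebra carries a finitely summable metric spectral triple which is the limit, for the spectral propinquity, of its restrictions to the defining circle algebras. These triples form a bi-Lipschitz copy of the Baire space. We then pass to arbitrary inductive sequences. Every unital separable C*-algebra has a metric spectral triple, and every metric spectral triple on a unital inductive limit is a limit of metric spectral triples on the terms. When the connecting maps are injective, triples can be chosen which converge at any prescribed rate and depend continuously on the sequence.
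\end{abstract}
\maketitle

\section{Introduction}

An inductive limit of C*-algebras is a limit in a categorical sense. One may ask when it is also a limit for a noncommutative Gromov-Hausdorff distance. Aguilar and Latr\'emoli\`ere answered this question for AF algebras with a faithful trace \cite{AL}. Aguilar, Latr\'emoli\`ere and Rainone \cite[Theorems 6.15 and 6.16]{ALR} then treated the Bunce-Deddens algebras. For suitable quantum metrics, each of these is the limit of its defining circle algebras for Rieffel's distance $\dist$, and the resulting map on the Baire space is $32$-Lipschitz. Their seminorms are not known to obey a common Leibniz inequality, which confines their result to $\dist$, a distance that ignores the multiplication. Here we obtain both conclusions for the much stronger spectral propinquity, with matching lower bounds, and we extend them to general inductive sequences.

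We first recall the three distances involved. Hilbert spaces are separable. Apart from von Neumann algebras, all C*-algebras are nonzero, unital and separable, and all morphisms and representations are unital. We write $\sa(\A)$ for the self-adjoint part of $\A$ and $\St(\A)$ for its state space. Seminorms take the value $\infty$ off their domains.

\begin{definition}[\cite{Rieffel,Lat15}]
A \emph{quantum compact metric space} $(\A,\Lip)$ is a C*-algebra $\A$ with a densely defined, lower semicontinuous seminorm $\Lip$ on $\sa(\A)$ such that $\Lip(1)=0$ and:
\begin{enumerate}
\item $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\|a\|\Lip(b)+\Lip(a)\|b\|$ for all $a,b$ in the domain of $\Lip$,
\item $\mathsf{mk}_\Lip(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:\Lip(a)\le1\}$ metrizes the weak* topology of $\St(\A)$.
\end{enumerate}
We call $\{a:\Lip(a)\le 1\}$ the \emph{Lipschitz ball}.
\end{definition}

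Condition (2) holds if and only if $\{a:\Lip(a)\le1,\ \mu(a)=0\}$ is totally bounded for one, and then every, state $\mu$ \cite[Proposition 1.3]{OR}.

\begin{definition}[\cite{Connes,Lat22}]
Let $\A$ act faithfully on a Hilbert space $H$, and let $D$ be a self-adjoint operator on $H$ with compact resolvent. For $a\in\sa(\A)$ preserving the domain of $D$, let $\Lip_D(a)=\|[D,a]\|$. Then $(\A,H,D)$ is a \emph{metric spectral triple} when $(\A,\Lip_D)$ is a quantum compact metric space.
\end{definition}

\begin{definition}[\cite{Lat15,Lat17}]
A \emph{tunnel} between $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$ is a quantum compact metric space $(\D,\Lip)$ with *-epimorphisms $\pi_j:\D\to\A_j$ for which $\Lip_j$ is the quotient of $\Lip$. Its \emph{extent} is the larger of the Hausdorff distances, for $\mathsf{mk}_\Lip$, between $\St(\D)$ and the sets $\St(\A_j)\circ\pi_j$. The \emph{propinquity} $\prop$ is the infimum of the extents.
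\end{definition}

Rieffel's distance $\dist$ is the infimum of the Hausdorff distances between $\St(\A_1)$ and $\St(\A_2)$, taken over seminorms on $\sa(\A_1)\oplus\sa(\A_2)$ which satisfy (2) and have quotients $\Lip_1$ and $\Lip_2$ \cite{Rieffel}. We use the spectral propinquity in the form given in \cite{Lat24} and \cite[Section 1]{Lat26}.

\begin{definition}[\cite{Lat22,Lat24}]
Let $(\A_j,H_j,D_j)$, $j=1,2$, be metric spectral triples, and let $\DN_j(\xi)=\|\xi\|+\|D_j\xi\|$. A \emph{metrical tunnel} between them consists of:
\begin{enumerate}
\item a tunnel $(\D,\Lip,\pi_1,\pi_2)$ between the spaces $(\A_j,\Lip_{D_j})$, and a tunnel $(\mathfrak E,\mathsf Q,\theta_1,\theta_2)$ from $(\C,0)$ to itself,
\item a $\D$-$\mathfrak E$ C*-correspondence $J$, with surjections $\Pi_j:J\to H_j$ which respect the actions and inner products through $\pi_j$ and $\theta_j$,
\item a densely defined norm $\TN\ge\|\cdot\|$ on $J$, with compact unit ball and quotients $\DN_j$, such that $\TN(d\zeta)\le(\|d\|+\Lip(d))\TN(\zeta)$, and such that $\mathsf Q$ is at most $2\TN(\zeta)\TN(\zeta')$ on the real and imaginary parts of $\langle\zeta,\zeta'\rangle$.
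\end{enumerate}
The \emph{spectral propinquity} $\spec$ is the minimum of $\sqrt2/2$ and the infimum of those $\eps>0$ for which some metrical tunnel has the following properties. Both extents are at most $\eps$. For $\{j,k\}=\{1,2\}$ and $\DN_j(\xi)\le1$, there is $\eta$ with $\DN_k(\eta)\le1$ such that
\[
|\langle\xi,e^{itD_j}\Pi_j\zeta\rangle-\langle\eta,e^{itD_k}\Pi_k\zeta\rangle|\le\eps
\quad\text{whenever } 0\le t\le\eps^{-1}\text{ and }\TN(\zeta)\le1 .
\]
\end{definition}

We have $\dist\le\prop$ by \cite[Section 5]{ALR}, and $\min\{\prop,\sqrt2/2\}\le\spec$ by definition.

The closest earlier result is due to Farsi, Latr\'emoli\`ere and Packer \cite{FLP}. They prove convergence for $\spec$ to the Bunce-Deddens algebras given by a \emph{bounded} sequence of primes, that is, those whose supernatural number involves finitely many primes. Metric spectral triples on all Bunce-Deddens algebras were constructed earlier in \cite{HSWZ}. The general results on inductive limits in \cite{Aguilar,AGKL,FLP,LS} assume that compatible quantum metrics are already given on the terms.

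We prove three results. The first, Theorem (\ref{t:bd}), concerns explicit metric spectral triples $\mathcal T_\sigma$ on \emph{all} Bunce-Deddens algebras $\BD(\sigma)$. They are $p$-summable for every $p>1$, have a nonzero index pairing, and satisfy
\[
c\,\mathsf d(\sigma,\sigma')\le\prop(\mathcal T_\sigma,\mathcal T_{\sigma'})\le\spec(\mathcal T_\sigma,\mathcal T_{\sigma'})\le\mathsf d(\sigma,\sigma'),
\]
where $\mathsf d$ is the metric of the Baire space and $c>0$ is absolute. The restriction of $\mathcal T_\sigma$ to the $m$-th circle algebra is at distance comparable to $2^{-m}$ from $\mathcal T_\sigma$. Our quantum metrics differ from those of \cite{ALR}, about which we claim nothing new.

The second, Theorem (\ref{t:limit}), has no hypothesis on the sequence. For \emph{every} inductive sequence and \emph{every} metric spectral triple on its limit, there are metric spectral triples on the terms which converge to it for $\spec$. Such a triple on the limit always exists, since every C*-algebra in our sense has one (Corollary (\ref{c:exists})). We have not found this last fact in the literature.

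The third, Theorem (\ref{t:tree}), extends the continuity theorem of \cite{ALR} to arbitrary families of injective inductive sequences indexed by the Baire space. The modulus of continuity can be prescribed, and there is a lower bound which holds already for $\dist$.

The general results rest on a seminorm attached to a compact generating set. It is a commutator analogue of the universal seminorms of Jekel and Landry \cite{JL}, who prove total boundedness for $q$-Gaussians and certain free Gibbs laws. We show that total boundedness of our seminorm is automatic, because weak* close vector states are linked by an almost central contraction of finite rank. Building Dirac operators from quasicentral approximate units is an idea of Baaj and Julg \cite{BJ} and Voiculescu \cite{Voiculescu}. Recovering a metric from a sum of two-point triples is an idea of Christensen and Ivan \cite{CI}.

The second section gives the estimate for $\spec$ used throughout. The third and fourth treat the Bunce-Deddens algebras. The fifth constructs metric spectral triples on arbitrary C*-algebras, and the sixth applies them to inductive limits.

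\section{Distance from Lipschitz balls and low energy subspaces}

We begin with standard facts on commutators.

\begin{lemma}\label{l:comm}
Let $D$ be self-adjoint, $a$ bounded, and $c\ge0$. The following are equivalent:
\begin{enumerate}
\item $a$ preserves the domain of $D$ and $\|[D,a]\|\le c$,
\item $|\langle a\xi,D\eta\rangle-\langle aD\xi,\eta\rangle|\le c\|\xi\|\|\eta\|$ for all $\xi,\eta$ in a core of $D$,
\item $\|[e^{itD},a]\|\le c|t|$ for all $t\in\R$.
\end{enumerate}
If they hold, and $f$ is a bounded function with $f'(x)=\int e^{itx}w(t)\,dt$ for some $w\in L^1(\R)$, then $\|[f(D),a]\|\le c\|w\|_1$.
\end{lemma}

\begin{proof}
For the equivalence, see \cite[Proposition 3.2.55]{BR}. The last assertion follows from (3) and $f(x)=f(0)+\int (it)^{-1}(e^{itx}-1)w(t)\,dt$.
\end{proof}

In particular, $\Lip_D$ is always lower semicontinuous, and it satisfies the Leibniz inequality.

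\begin{notation}
We write $X\subseteq_\eps Y$ when every point of $X$ is within $\eps$, in norm, of a point of $Y$. Self-adjoint operators $D_1$ on $H_1$ and $D_2$ on $H_2$ \emph{agree up to $R$ on $G_0$} when $G_0$ is a finite dimensional subspace of both domains, invariant under both operators, such that $D_1=D_2$ on $G_0$ and $|D_j|\ge R$ on $H_j\ominus G_0$.
\end{notation}

The tunnel in the next proof is modeled on those of \cite{Lat22,FLP}.

\begin{theorem}\label{t:compare}
For $j=1,2$, let $(\A_j,H_j,D_j)$ be a metric spectral triple with Lipschitz ball $B_j$. Suppose that $H_j=G\oplus G_j$, where $G$ is invariant under $\A_j$, and let $\rho_j$ be the representation of $\A_j$ on $G$. Let $0<\eps\le1$ and $\delta\ge0$, and assume:
\begin{enumerate}
\item $\rho_1(B_1)\subseteq_\eps\rho_2(B_2)$ and $\rho_2(B_2)\subseteq_\eps\rho_1(B_1)$,
\item for each $j$ and $\mu\in\St(\A_j)$, some state $\nu$ of $\Bd(G)$ satisfies $|\mu(a)-\nu(\rho_j(a))|\le\delta$ for all $a\in B_j$,
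\item $D_1$ and $D_2$ agree up to $\eps^{-1}$ on a subspace $G_0$ of $G$.
\end{enumerate}
Then $\prop$ and $\spec$ between the two triples are at most $\eps+\delta$.
\end{theorem}

Condition (2) holds with $\delta=0$ when $\rho_j$ is faithful.

\begin{proof}
On $\D=\A_1\oplus\A_2$ and $\mathfrak E=\C^2$, set
\[
\Lip(a,b)=\max\{\Lip_{D_1}(a),\Lip_{D_2}(b),\eps^{-1}\|\rho_1(a)-\rho_2(b)\|\},\qquad \mathsf Q(z,w)=\eps^{-1}|z-w|.
\]
The seminorm $\Lip$ is Leibniz and lower semicontinuous. If $\Lip(a,b)\le1$ and a fixed state vanishes at $a$, then $a$ lies in a fixed compact set. So does $b$, because $b\in B_2$ and $\|\rho_2(b)\|\le\|a\|+\eps$. By (1), the quotients of $\Lip$ are the $\Lip_{D_j}$, so we have a tunnel.

If $\mu\in\St(\A_1)$ and $\nu$ is given by (2), then $|\mu(a)-\nu(\rho_2(b))|\le\eps+\delta$ whenever $\Lip(a,b)\le1$. The same holds with the indices exchanged. Every state of $\D$ is a convex combination of a state of $\A_1$ and a state of $\A_2$, so the extent is at most $\eps+\delta$. The extent of $(\C^2,\mathsf Q)$ is $\eps$.

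View $H_1$ and $H_2$ inside $G\oplus G_1\oplus G_2$. On the $\D$-$\C^2$ correspondence $J=H_1\oplus H_2$, set
\[
\TN(\zeta_1,\zeta_2)=\max\{\DN_1(\zeta_1),\DN_2(\zeta_2),\eps^{-1}\|\zeta_1-\zeta_2\|\}.
\]
Its unit ball is compact. Let $P$ be the projection onto $G_0$. For $\{j,k\}=\{1,2\}$, condition (3) gives
\[
\DN_k(P\xi)\le\DN_j(\xi)\quad\text{and}\quad\|\xi-P\xi\|\le\eps\|D_j\xi\|,
\]
so the quotients of $\TN$ are the $\DN_j$. The inequality for $\mathsf Q$ follows from
\[
|\langle\zeta_1,\zeta_1'\rangle-\langle\zeta_2,\zeta_2'\rangle|\le\|\zeta_1-\zeta_2\|\|\zeta_1'\|+\|\zeta_2\|\|\zeta_1'-\zeta_2'\|.
\]
If $p$ is the projection onto $G$, then
\[
a\zeta_1-b\zeta_2=(\rho_1(a)-\rho_2(b))p\zeta_1+\big(\rho_2(b)\oplus a|_{G_1}\oplus b|_{G_2}\big)(\zeta_1-\zeta_2).
\]
Together with $\DN_j(a\xi)\le(\|a\|+\Lip_{D_j}(a))\DN_j(\xi)$, this gives the remaining Leibniz inequality. We thus have a metrical tunnel.

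Finally, let $\DN_j(\xi)\le1$ and $\TN(\zeta)\le 1$. For every real $t$, the difference $\langle\xi,e^{itD_j}\zeta_j\rangle-\langle P\xi,e^{itD_k}\zeta_k\rangle$ equals
\[
\langle\xi-P\xi,e^{itD_j}\zeta_j\rangle+\langle P\xi,e^{itD_j}P(\zeta_j-\zeta_k)\rangle ,
\]
whose modulus is at most $\eps\|D_j\xi\|+\eps\|\xi\|\le\eps$.
\end{proof}

\section{The Bunce-Deddens C*-algebras and their Dirac operators}

We enlarge the Baire space slightly, so that it also indexes the circle algebras.

\begin{notation}
Let $\Baire^+$ be the set of sequences $\sigma=(\sigma_n)_{n\ge1}$ of positive integers. Set $\mathsf d(\sigma,\sigma')=2^{-n}$, where $n$ is the first index at which $\sigma$ and $\sigma'$ differ. The Baire space $\Baire$ of \cite{ALR} consists of the sequences which omit the value $1$. We write $N_0=1$ and $N_n=N_n(\sigma)=\sigma_1\cdots\sigma_n$.
\end{notation}

On $\ell^2(\Z)$, let $Ue_k=e_{k+1}$ and $Xe_k=ke_k$. Let $\Circ_N$ be the C*-algebra generated by $U$ and the diagonal operators of period $N$. Writing $k=Nq+i$ and taking the Fourier transform in $q$ identifies $\Circ_N$ with $C(\T,\mathfrak M_N(\C))$, and $U^N$ with the central unitary $z$. The inclusion $\Circ_N\subseteq\Circ_{Nl}$ then sends $z$ to the cyclic shift of order $l$ with $z$ in its corner. This is the connecting map of \cite[Section 3]{ALR}; see also \cite[Section V.3]{Davidson}. Hence, for $\sigma\in\Baire$, the Bunce-Deddens algebra is
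\[
\BD(\sigma)=\overline{\textstyle\bigcup_n\Circ_{N_n}} .
\]
We use the same definition on $\Baire^+$, so that $\BD(\sigma_1,\dots,\sigma_m,1,1,\dots)=\Circ_{N_m}$.

\begin{notation}
For $y\in\Z$, let $\alpha_y(a)=U^yaU^{-y}$. This automorphism preserves $\Circ_N$, and is trivial on it when $N$ divides $y$. For $a\in\BD(\sigma)$, let
\[
\E_n(a)=\lim_{m\to\infty}\frac{N_n}{N_m}\sum_{0\le j<N_m/N_n}\alpha_{jN_n}(a).
\]
The sequence is eventually constant on each $\Circ_{N_k}$, so it converges in norm, and $\E_n$ is a conditional expectation onto $\Circ_{N_n}$. The state $\tau(a)=\langle\E_0(a)e_0,e_0\rangle$ restricts on $\Circ_{N_n}$ to the integral of the normalized trace. So $\tau$ is a trace, and it is at least $1/N_n$ on every nonzero projection of $\Circ_{N_n}$.
\end{notation}

\begin{definition}
Let $s_1,s_2,s_3$ be the Pauli matrices. For $n,j\ge1$, let $H_{n,j}=(\ell^2(\Z)\oplus\ell^2(\Z))\otimes\C^2$ and
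\[
D_{n,j}=\begin{pmatrix}X&2^n\\2^n&-X\end{pmatrix}\otimes s_1+2^{n+j}\otimes s_2 .
\]
Let $H=\ell^2(\Z)\oplus\bigoplus_{n,j}H_{n,j}$ and $D=X\oplus\bigoplus_{n,j}D_{n,j}$. An element $a\in\BD(\sigma)$ acts as itself on $\ell^2(\Z)$, and as $(a\oplus\alpha_{jN_{n-1}}(a))\otimes1$ on $H_{n,j}$. We write $\mathcal T_\sigma=(\BD(\sigma),H,D)$, and $\Lip_\sigma$ for its seminorm.
\end{definition}

Only the representation depends on $\sigma$, and its restriction to $\Circ_{N_m}$ depends only on $\sigma_1,\dots,\sigma_m$.

\begin{lemma}\label{l:bdlip}
For $a\in\sa(\BD(\sigma))$, let $\mathsf S(a)=\sup\{2^n\|\alpha_y(a)-a\|:n\ge1,\ y\in N_{n-1}\Z\}$. Then
\begin{equation}\label{e:bdlip}
\max\{\|[X,a]\|,\mathsf S(a)\}\le\Lip_\sigma(a)\le\|[X,a]\|+\mathsf S(a).
\end{equation}
Moreover, for all $n\ge0$,
\begin{equation}\label{e:bdexp}
\Lip_\sigma(\E_n(a))\le\Lip_\sigma(a)\quad\text{and}\quad\|a-\E_n(a)\|\le2^{-n-1}\Lip_\sigma(a).
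\end{equation}
\end{lemma}

\begin{proof}
With $b=\alpha_{jN_{n-1}}(a)$, the commutator of $D$ and $a$ on $H_{n,j}$ is
\[
\begin{pmatrix}[X,a]&2^n(b-a)\\2^n(a-b)&-[X,b]\end{pmatrix}\otimes s_1 .
\]
Since $U^{-y}XU^y=X+y$, we have $[X,\alpha_y(a)]=U^y[X,a]U^{-y}$. This gives (\ref{e:bdlip}), and also $\Lip_\sigma\circ\alpha_y=\Lip_\sigma$. Now $\E_n(a)$ is a limit of convex combinations of the $\alpha_y(a)$ with $y\in N_n\Z$, and (\ref{e:bdexp}) follows.
\end{proof}

\begin{theorem}
For each $\sigma\in\Baire^+$, the triple $\mathcal T_\sigma$ is a metric spectral triple. It is $p$-summable for all $p>1$, and its index pairing with $U$ is $\pm1$.
\end{theorem}

\begin{proof}
We have $D_{n,j}^2=X^2+4^n+4^{n+j}$. For $p>1$ and $\lambda\ge1$, we have $\sum_k(k^2+\lambda^2)^{-p/2}\le C_p\lambda^{1-p}$. Summing over $\lambda=2^{n+j}$ shows that $(1+D^2)^{-p/2}$ is of trace class. The pairing of $X$ with $U$ is $\pm1$. The other summands contribute nothing, because $1\otimes s_3$ commutes with the algebra and anticommutes with $D$ there.

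On $\Circ_{N_m}$ we have $\mathsf S(a)\le2^{m+1}\|a\|$. So $\Lip_\sigma$ is finite on the self-adjoint polynomials in $U$, $U^\ast$ and the diagonal operators of period $N_m$, and its domain is dense.

Let $\Lip_\sigma(a)\le1$ and $\tau(a)=0$. The circle action $\gamma_t=\operatorname{Ad}e^{itX}$ commutes with each $\E_n$, and $\|\gamma_t(a)-a\|\le|t|$. The average of $\E_0(a)$ under $\gamma$ is zero, so $\|a\|\le\pi+\frac12$. Let $F_k$ be the Fej\'er means of $\gamma$. Then $F_k\E_n(a)$ tends to $a$ as $k,n\to\infty$, uniformly over all such $a$. Each $F_k\E_n$ has finite rank, so these elements form a totally bounded set.
\end{proof}

\section{The metric geometry of the Bunce-Deddens spectral triples}

For the lower bound we need a theorem of Kazhdan \cite{Kazhdan}, in the C*-algebraic form found in \cite[Section 2]{Phillips}. We include a short proof, since the constants must not depend on the group.

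\begin{lemma}\label{l:kazhdan}
Let $u$ be a map from a finite group $\Gamma$ to the unitary group of a C*-algebra $\A$, with $\|u(gh)-u(g)u(h)\|\le\delta\le\frac18$ for all $g,h$. Then there is a homomorphism $w$ from $\Gamma$ to this unitary group with $\|w(g)-u(g)\|\le3\delta$ for all $g$.
\end{lemma}

\begin{proof}
Represent $\A$ faithfully on a Hilbert space $G$, and let $\lambda$ be the regular representation on $\ell^2(\Gamma,G)$. The formula $(W\xi)(h)=|\Gamma|^{-1/2}u(h)^\ast\xi$ defines an isometry with $\|\lambda_gW-Wu(g)\|\le\delta$. Hence
\[
v(g)=W^\ast\lambda_gW=|\Gamma|^{-1}\sum_hu(gh)u(h)^\ast\in\A
\]
is within $\delta$ of $u(g)$, and $v(gh)-v(g)v(h)=W^\ast\lambda_g(1-WW^\ast)\lambda_hW$ has norm at most $\delta^2$. As $v(1)=1$ and $v(g^{-1})=v(g)^\ast$, the element $v(g)$ is invertible and within $\delta^2$ of its unitary part $u'(g)$. So $u'$ is within $\delta+\delta^2$ of $u$, and is multiplicative up to $4\delta^2\le\delta/2$. Iterate and pass to the limit.
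\end{proof}

\begin{theorem}\label{t:bd}
There is an absolute constant $c>0$ such that, for all $\sigma,\sigma'\in\Baire^+$,
\[
c\,\mathsf d(\sigma,\sigma')\le\prop(\mathcal T_\sigma,\mathcal T_{\sigma'})\le\spec(\mathcal T_\sigma,\mathcal T_{\sigma'})\le\mathsf d(\sigma,\sigma').
\]
In particular, for $\sigma\in\Baire$, the restriction of $\mathcal T_\sigma$ to the circle algebra $\Circ_{N_m}$ is a metric spectral triple, and its distance to $\mathcal T_\sigma$, for $\prop$ or $\spec$, lies between $c2^{-m-1}$ and $2^{-m-1}$.
\end{theorem}

\begin{proof}
The last assertion is the case $\sigma'=(\sigma_1,\dots,\sigma_m,1,1,\dots)$. In general, let $n$ be the first index at which $\sigma$ and $\sigma'$ differ.

\emph{Upper bound.} Let $G$ be the sum of $\ell^2(\Z)$ and the $H_{k,j}$ with $k\le n$. The two representations on $G$ are restrictions of one faithful representation of $\overline{\bigcup_N\Circ_N}$. The seminorms $\Lip_\sigma$ and $\Lip_{\sigma'}$ coincide on $\Circ_{N_{n-1}}$. So, by (\ref{e:bdexp}), each Lipschitz ball is within $2^{-n}$ of the other. The spectral subspace $G_0$ of $D$ for $(-2^n,2^n)$ lies in $G$. Theorem (\ref{t:compare}) applies with $\eps=2^{-n}$ and $\delta=0$. The middle inequality follows, as $2^{-n}<\sqrt2/2$.

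\emph{Lower bound.} We may assume that $N=N_n(\sigma)$ exceeds $N'=N_n(\sigma')$. Let $(\D,\Lip,\pi,\pi')$ be a tunnel from $(\BD(\sigma),\Lip_\sigma)$ to $(\BD(\sigma'),\Lip_{\sigma'})$ of extent $\chi$, and set $r=2^n\chi$. We derive a contradiction when $r$ is below an absolute constant. All implied constants below are absolute.

By the definition of the extent, for $d\in\sa(\D)$,
\begin{equation}\label{e:lift}
\|d\|\le\|\pi(d)\|+\chi\Lip(d)\quad\text{and}\quad\|d\|\le\|\pi'(d)\|+\chi\Lip(d).
\end{equation}
Extend $\Lip$ to a complex seminorm by $\Lip(d)=\sup_{|z|=1}\Lip(\Re(zd))$. This extension is *-invariant, and Leibniz up to an absolute factor. By (\ref{e:lift}), $\|d\|\le2\chi\Lip(d)$ on $\ker\pi$.

Let $p_j$, for $j\in\Z/N\Z$, be the minimal diagonal projections of $\Circ_N$. Let $z=e^{2\pi i/N}$ and $v_k=\sum_jz^{jk}p_j$. By (\ref{e:bdlip}), $\Lip_\sigma(p_j)\le2^n$, and $\Lip_\sigma$ is at most $2^{n+1}$ on the real and imaginary parts of $v_k$. Quotient seminorms in a tunnel are attained, by compactness. So $p_j$ has a self-adjoint lift $f_j\in\D$ with $\Lip(f_j)\le2^n$, and $v_k$ has a lift $d_k$ with $\Lip(d_k)\le2^{n+2}$. By (\ref{e:lift}), $\|d_k\|=O(1)$. The elements
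\[
d_kd_l-d_{k+l},\qquad d_k^\ast d_k-1,\qquad d_kd_k^\ast-1,\qquad f_j-\frac1N\sum_kz^{-jk}d_k
\]
lie in $\ker\pi$ and have seminorm $O(2^n)$. They therefore have norm $O(r)$.

Apply Lemma (\ref{l:kazhdan}) to the unitary parts of the $\pi'(d_k)$. We obtain a unitary representation $w$ of $\Z/N\Z$ in $\BD(\sigma')$ with $\|w_k-\pi'(d_k)\|=O(r)$. The elements $q_j=N^{-1}\sum_kz^{-jk}w_k$ are projections with sum $1$, and $\|q_j-\pi'(f_j)\|=O(r)$. By (\ref{e:lift}), $\|\pi'(f_j)\|\ge1-r$, so no $q_j$ is zero.

Fix $q=q_j$. Since $\Lip_{\sigma'}(\pi'(f_j))\le2^n$, Expression (\ref{e:bdlip}) gives
\[
\|\alpha_y(q)-q\|\le\tfrac12+O(r)\le\tfrac35\quad\text{for all }y\in N'\Z .
\]
If $b$ is the average of the $\alpha_y(q)$ over a finite set $Y\subseteq N'\Z$, then
\[
b-b^2=\frac1{2|Y|^2}\sum_{x,y\in Y}(\alpha_x(q)-\alpha_y(q))^2\le\frac9{50}<\frac3{16}.
\]
Passing to the limit, $\E_n(q)\in\Circ_{N'}$ has spectrum in $[0,\frac14]\cup[\frac34,1]$. Its spectral projection $e\in\Circ_{N'}$ for $[\frac34,1]$ satisfies $\|e-q\|\le\frac14+\frac35<1$. So $e$ and $q$ are unitarily equivalent, and $\tau(q)=\tau(e)\ge1/N'$. Summing over $j$ gives $1\ge N/N'$, a contradiction.
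\end{proof}

\section{Metric spectral triples from compact generating sets}

The preceding construction used conditional expectations, which a general inductive sequence does not have. Quasicentral approximate units will replace them.

\begin{notation}
For a set $K$ of self-adjoint operators, let $\|K\|=\sup_{k\in K}\|k\|$ and $\com{K}{T}=\sup_{k\in K}\|[T,k]\|$. The vector state of a unit vector $\xi$ is denoted by $\omega_\xi$.
\end{notation}

We use Arveson's theorem \cite{Arveson} in the following form. Let $K$ be a compact set of bounded operators, and let $(p_m)$ be finite rank projections increasing strongly to $1$. Then, for every $l$, the infimum of $\com{K}{u}$ over the convex hull of $\{p_m:m\ge l\}$ is zero.

\begin{lemma}\label{l:key}
Let $\A$ be a C*-algebra, $K\subseteq\sa(\A)$ compact, $\omega\in\St(\A)$ and $\eps>0$. There is a weak* open neighborhood $O$ of $\omega$ with the following property. In any representation of $\A$, let $\xi,\eta$ be unit vectors with $\omega_\xi,\omega_\eta\in O$. Then there is a contraction $T$ such that $\com{K}{T}\le\eps$ and
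\begin{equation}\label{e:key}
|\langle a\xi,\xi\rangle-\langle a\eta,\eta\rangle|\le\|[T,a]\|\quad\text{for every bounded operator }a .
\end{equation}
Moreover, $T=P_\eta T$ for a finite rank projection $P_\eta$ which does not depend on $\xi$.
\end{lemma}

\begin{proof}
Let $\pi$ be the GNS representation of $\omega$, with cyclic vector $\Omega$. Choose a finite set $F\subseteq K$ with $K\subseteq_{\eps/8}F$. Apply Arveson's theorem to projections onto subspaces of $\pi(\A)\Omega$ which contain $\Omega$. We obtain a finite rank positive contraction $u$, with range in $\pi(\A)\Omega$, such that $u\Omega=\Omega$ and $\com{\pi(F)}{u}\le\eps/8$.

Let $E$ be the span of the ranges of $u$ and of the $\pi(k)u$ for $k\in F$. Choose $x_1=1,x_2,\dots,x_r\in\A$ so that the $\pi(x_i)\Omega$ form an orthonormal basis of $E$. As $\omega_\xi$ tends to $\omega$, the Gram matrix of the $x_i\xi$ tends to the identity. For $\omega_\xi$ near $\omega$, let $Y_\xi$ be the partial isometry with initial space $E$ which sends our basis to the Gram-Schmidt orthonormalization of $x_1\xi,\dots,x_r\xi$. Then $Y_\xi\Omega=\xi$ and $Y_\xi^\ast\xi=\Omega$.

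If $\pi(x)\Omega=\sum_ic_i\pi(x_i)\Omega$, then $y=x-\sum_ic_ix_i$ satisfies $\|y\xi\|^2=\omega_\xi(y^\ast y)\to0$. Hence $\|Y_\xi\pi(x)\Omega-x\xi\|\to0$ whenever $\pi(x)\Omega\in E$. Apply this to $x$ and to $kx$, where $k\in F$ and $\pi(x)\Omega$ runs over a basis of the range of $u$. We find that
\[
\|(kY_\xi-Y_\xi\pi(k))u\|\longrightarrow0\quad\text{for }k\in F .
\]
These norms depend only on $\omega_\xi$. Choose $O$ on which they are at most $\eps/8$, and set $W_\xi=Y_\xi u$. Then $W_\xi\Omega=\xi$ and $W_\xi^\ast\xi=\Omega$. The norm $\|kW_\xi-W_\xi\pi(k)\|$ is at most $\eps/4$ on $F$, hence at most $\eps/2$ on $K$.

Let $T=W_\eta W_\xi^\ast$, and let $P_\eta$ be the range projection of $W_\eta$. Then $\com{K}{T}\le\eps$. Since $T\xi=\eta$ and $T^\ast\eta=\xi$, the left side of (\ref{e:key}) equals $|\langle[T,a]\xi,\eta\rangle|$.
\end{proof}

\begin{hypothesis}\label{h:ample}
A C*-algebra $\A$ acts faithfully on $H_0$. We view $\A$ inside $\mathfrak M=\Bd(H_0)\otimes1$, acting on $H=H_0\otimes\ell^2$. We fix an orthonormal basis of $H$, and $p_m$ is the projection onto its first $m$ vectors. We fix operators $u_l$ in the convex hull of $\{p_m:m\ge l\}$ such that $\|[u_l,a]\|\to0$ for all $a\in\A$. Finally, $(T_j)_{j\ge1}$ enumerates the finitely supported matrices with entries in $\mathbb Q(i)$.
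\end{hypothesis}

The vector states of $H$ form a convex set of states of $\mathfrak M$. By the Hahn-Banach theorem, their restrictions are weak* dense in the state space of any C*-subalgebra of $\A$.

\begin{definition}
For a nonempty compact set $K\subseteq\sa(\A)$, let $\A_K$ be the C*-algebra generated by $K$ and $1$. For $a\in\sa(\mathfrak M)$, let
\[
\Lip_K(a)=\sup\{\|[T,a]\|:T\in\Bd(H),\ \com{K}{T}\le1\},
\]
and let $B_K=\{a\in\sa(\mathfrak M):\Lip_K(a)\le1\}$.
\end{definition}

Thus $K+\R1\subseteq B_K$, the set $B_K$ increases with $K$, and $\|[T,a]\|\le\com{K}{T}$ for $a\in B_K$. It suffices to use finite rank operators $T$ in the supremum, because $u_lT\to T$ strongly and $\limsup_l\com{K}{u_lT}\le\com{K}{T}$.

\begin{theorem}\label{t:lip}
We have $B_K\subseteq\A_K$, and $(\A_K,\Lip_K)$ is a quantum compact metric space.
\end{theorem}

\begin{proof}
Apply Lemma (\ref{l:key}) to $\A_K$. Each state of $\A_K$ has a neighborhood $O$ such that $|\langle a\xi,\xi\rangle-\langle a\eta,\eta\rangle|\le\eps$ whenever $a\in B_K$ and $\omega_\xi,\omega_\eta\in O$. So, for $a\in B_K$, the function $\omega_\xi|_{\A_K}\mapsto\langle a\xi,\xi\rangle$ is well defined and affine on a dense convex subset of $\St(\A_K)$. It extends to a continuous affine function on $\St(\A_K)$, and these extensions form an equicontinuous family. By Kadison's representation theorem, the extension is evaluation at an element of $\sa(\A_K)$. This element has the same quadratic form as $a$, so $a\in\A_K$.

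For any unit vectors $\xi,\eta$, the rank one contraction sending $\xi$ to $\eta$ satisfies (\ref{e:key}). Hence
\begin{equation}\label{e:diam}
|\langle a\xi,\xi\rangle-\langle a\eta,\eta\rangle|\le2\|K\|\quad\text{for }a\in B_K .
\end{equation}
By the Arzel\`a-Ascoli theorem, $\{a\in B_K:\omega_\xi(a)=0\}$ is totally bounded. As a supremum of commutator seminorms, $\Lip_K$ is Leibniz and lower semicontinuous. It is finite on the self-adjoint polynomials in $K$, so it is densely defined.
\end{proof}

\begin{lemma}\label{l:max}
If $D$ is self-adjoint on a closed $\A$-invariant subspace of $H$, and $\com{K}{D}\le1$ on that subspace, then $\Lip_D\le\Lip_K$ on $\sa(\A)$.
\end{lemma}

\begin{proof}
Use Lemma (\ref{l:comm}) and the operators $t^{-1}e^{itD}$, extended by zero.
\end{proof}

We now realize $\Lip_K$ exactly by a Dirac operator.

\begin{definition}
Let $l_0=0$, and let $l_k$ be the least $l>l_{k-1}$ with $\com{K}{u_l}\le2^{-k}$. Set
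\[
V_K=\sum_{k\ge1}(1-u_{l_k}),\qquad t_j=\frac{1-2^{-j}}{\max\{1,\com{K}{T_j}\}} .
\]
On $H^\infty=\bigoplus_{j\ge1}(H\oplus H)$, where $\A$ acts diagonally, define
\[
D_K=\bigoplus_{j\ge1}\left[\big(2^{-j}V_K+j+\|T_j\|\big)\begin{pmatrix}1&0\\0&1\end{pmatrix}+t_j\begin{pmatrix}0&T_j^\ast\\T_j&0\end{pmatrix}\right].
\]
\end{definition}

The sum defining $V_K$ is finite on each basis vector. So $V_K$ is a positive diagonal operator, and its eigenvalues tend to infinity.

\begin{theorem}\label{t:triple}
The triple $(\A_K,H^\infty,D_K)$ is a metric spectral triple, with $D_K\ge0$ and $\Lip_{D_K}=\Lip_K$.
\end{theorem}

\begin{proof}
The $j$-th block has compact resolvent and is at least $j$, so $D_K$ has compact resolvent.

Let $a\in B_K$. Then $\|[u_{l_k},a]\|\le2^{-k}$. Lemma (\ref{l:comm}), on the core of finitely supported vectors, gives $\|[V_K,a]\|\le1$. The commutator of $a$ with the $j$-th block thus has norm at most $2^{-j}+t_j\com{K}{T_j}\le1$. So $\Lip_{D_K}\le\Lip_K$.

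Conversely, $t_j[T_j,a]$ is a corner of $[D_K,a]$, so $\Lip_{D_K}(a)\ge\sup_jt_j\|[T_j,a]\|$. Any finite rank $T$ with $\com{K}{T}\le1$ is the norm limit of a subsequence of $(T_j)$, along which $t_j\to1$. So $\Lip_{D_K}\ge\Lip_K$. We conclude by Theorem (\ref{t:lip}).
\end{proof}

\begin{corollary}\label{c:exists}
Every unital separable C*-algebra has a metric spectral triple.
\end{corollary}

\begin{proof}
Take for $K$ a null sequence of self-adjoint generators, together with $0$.
\end{proof}

It remains to see how these triples vary with $K$.

\begin{notation}
For $\beta\ge0$ and $i\ge1$, let
\[
\Small_i(\beta)=\{r\in\sa(\A):\|r\|\le\beta,\ \|rp_i\|\le1/i\}.
\]
These sets decrease as $i$ grows. For a finite rank operator $T$, both $\|rT\|$ and $\|Tr\|$ tend to zero as $i\to\infty$, uniformly in $r\in\Small_i(\beta)$.
\end{notation}

\begin{proposition}\label{p:stable}
Let $K\subseteq\sa(\A)$ be compact with $0\in K$, and let $\beta,\eps>0$. There is a subspace $G_0$ of $H^\infty$ such that, for all large $i$ and all nonempty compact sets $K'\subseteq\sa(\A)$:
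\begin{enumerate}
\item if $K'\subseteq K+\Small_i(\beta)$, then $B_{K'}\subseteq_{\beta+\eps}B_K$,
\item if $K\subseteq K'\subseteq K\cup\Small_i(\beta)$, then $D_K$ and $D_{K'}$ agree up to $\eps^{-1}$ on $G_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (1) fails, there are sets $K_i\subseteq K+\Small_i(\beta)$ and elements $a_i\in B_{K_i}$ with $\|a_i-b\|>\beta+\eps$ for all $b\in B_K$. By (\ref{e:diam}), we may add scalars so that $(a_i)$ is bounded. Along a subsequence, $a_i$ converges in the weak operator topology to some $a\in\sa(\mathfrak M)$. For $T$ of finite rank,
\[
\|[T,a]\|\le\liminf_i\com{K_i}{T}\le\com{K}{T},
\]
so $a\in B_K$. Choose unit vectors $\xi_i$ with $|\langle(a_i-a)\xi_i,\xi_i\rangle|>\beta+\eps$. Along a further subsequence, $\omega_{\xi_i}$ converges to some $\omega\in\St(\A)$.

Let $O$ be given by Lemma (\ref{l:key}) for $K$, $\omega$ and $\eps/3$, and fix $\eta$ with $\omega_\eta\in O$. For large $i$, let $S_i$ be the contraction which the lemma provides for $\xi_i$ and $\eta$. For $r\in\Small_i(\beta)$, we have $\|[S_i,r]\|\le\beta+\|rP_\eta\|$. So $\com{K_i}{S_i}\le\eps/3+\beta+o(1)$. Applying (\ref{e:key}) to $a_i$ and to $a$ gives
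\[
|\langle(a_i-a)\xi_i,\xi_i\rangle|\le\com{K_i}{S_i}+|\langle(a_i-a)\eta,\eta\rangle|+\com{K}{S_i}\le\beta+\tfrac{2\eps}3+o(1),
\]
a contradiction.

For (2), choose integers $J\ge\eps^{-1}$ and $M\ge2^J\eps^{-1}$. Let the indices $l_k$ be those of $K$. Choose $m\ge M$ so that $T_1,\dots,T_J$ and $u_{l_1},\dots,u_{l_M}$ are supported on $p_mH$. For large $i$, we have
\[
\com{\Small_i(\beta)}{T_j}\le1\ \text{ for }j\le J,\qquad\com{\Small_i(\beta)}{u_{l_k}}\le2^{-k}\ \text{ for }k\le m .
\]
As $K\subseteq K'$, the sets $K$ and $K'$ then give the same $t_1,\dots,t_J$ and the same $l_1,\dots,l_m$. The terms of $V_K$ and $V_{K'}$ of index $k>m$ vanish on $p_mH$. So $V_K=V_{K'}$ on $p_mH$, and both are at least $M$ on its orthogonal complement. The sum $G_0$ of the spaces $p_mH\oplus p_mH$ in the first $J$ blocks is as required.
\end{proof}

\section{Inductive limits and the spectral propinquity}

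We first approximate a prescribed spectral triple on the limit. Its Lipschitz elements need not come from the terms of the sequence, so the Dirac operator must be modified.

\begin{theorem}\label{t:limit}
Let $\A$ be the limit of an inductive sequence $(\A_n)$ of unital separable C*-algebras, with unital connecting maps which need not be injective. For every metric spectral triple $(\A,G,D)$, there are metric spectral triples $(\A_n,G_n,D_n)$ such that
\[
\lim_{n\to\infty}\spec\big((\A_n,G_n,D_n),(\A,G,D)\big)=0 .
\]
\end{theorem}

\begin{proof}
Let $\phi_{m,n}:\A_m\to\A_n$ and $\phi_n:\A_n\to\A$ be the canonical maps. Fix $0<\eps<1$ and set $R=\eps^{-1}$. We find, for all large $n$, a triple on $\A_n$ within $2\eps$ of $(\A,G,D)$. This suffices: for each $n$, one then picks a triple on $\A_n$ whose distance to $(\A,G,D)$ is within $1/n$ of the infimum.

\emph{Step 1: choices.} Use Hypothesis (\ref{h:ample}) for $\A$ with $H_0=G$. Let $B$ be the Lipschitz ball of $D$, and let $C$ be the compact set of elements of $B$ annihilated by a fixed state. By Theorem (\ref{t:lip}) and Lemma (\ref{l:max}), $B_C\subseteq B$. Choose $0<\theta<1$ with $\theta\|C\|\le\eps/2$, and $R'>R$ with $(R'+R)/(R'-R)\le1+\theta$.

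The function $\Delta_s(x)=\max\{0,1-|x|/s\}$ is the Fourier transform of a probability density. Define $g$ by $g(0)=0$ and
\[
g'=(R'\Delta_{R'}-R\Delta_R)/(R'-R).
\]
Then $g$ is odd and nondecreasing, $|g|\le R'$, and $g(x)=x$ on $[-R,R]$. By Lemma (\ref{l:comm}), $\com{C}{g(D)}\le1+\theta$.

By Proposition (\ref{p:stable}), with both parameters equal to $\eps/2$, there is $\delta>0$ such that $K'\subseteq_\delta C$ implies $B_{K'}\subseteq_\eps B$. We also require $\delta\le\eps/2$ and $4\delta R'\le\theta^2$. Choose $m$ and a finite set $F\subseteq\sa(\A_m)$ such that $\phi_m(F)$ is within Hausdorff distance $\delta$ of $(1-\theta)C$. For $n\ge m$, let
\[
K_n=\phi_{m,n}(F)\cup Y_n,
\]
where $Y_n\subseteq\sa(\A_n)$ is a compact generating set with $\|Y_n\|\le\delta$. Use Hypothesis (\ref{h:ample}) for $\A_n$ with $H_0$ the sum of $G$, on which $\A_n$ acts through $\phi_n$, and a faithful representation. The resulting space $H_n$ contains $H=G\otimes\ell^2$.

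\emph{Step 2: Lipschitz balls.} Extending operators on $H$ by zero shows that $\phi_n(B_{K_n})\subseteq B_{\phi_n(K_n)}$. As $\phi_n(K_n)\subseteq_\delta(1-\theta)C\subseteq C$, we get $\phi_n(B_{K_n})\subseteq_\eps B$. Conversely, $B=C+\R1\subseteq_\eps\phi_n(K_n)+\R1\subseteq\phi_n(B_{K_n})$.

\emph{Step 3: states.} The compact sets $Z_n=\St(\A_n)\circ\phi_{m,n}$ decrease, and their intersection is $Z=\St(\A)\circ\phi_m$. Indeed, a state $\omega$ in every $Z_n$ satisfies $|\omega(a)|\le\lim_n\|\phi_{m,n}(a)\|=\|\phi_m(a)\|$. Apply Lemma (\ref{l:key}) to $\A_m$, $F$, $\eps$ and each $\omega\in Z$. The resulting open sets cover $Z_n$ for all large $n$. Each of them contains $\omega_\eta\circ\phi_m$ for some unit vector $\eta\in H$.

So, for large $n$ and any unit vector $\xi\in H_n$, there are a unit vector $\eta\in H$ and a contraction $T$ on $H_n$ which satisfy (\ref{e:key}), with $\com{\phi_{m,n}(F)}{T}\le\eps$. Also $\com{Y_n}{T}\le2\delta\le\eps$. Hence
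\[
|\omega_\xi(a)-\omega_\eta(\phi_n(a))|\le\eps\quad\text{for all }a\in B_{K_n}.
\]
By density of the vector states and weak* compactness, for every $\mu\in\St(\A_n)$ there is a state $\nu$ of $\Bd(G)$ with $|\mu(a)-\nu(\phi_n(a))|\le\eps$ on $B_{K_n}$.

\emph{Step 4: the Dirac operator.} We have
\[
\com{\phi_n(K_n)}{g(D)}\le(1+\theta)(1-\theta)+2\delta R'\le1-\theta^2/2 .
\]
Let $\psi$ be smooth, odd and nondecreasing, equal to $0$ on $[-1,1]$ and to $1$ on $[2,\infty)$. By Lemma (\ref{l:comm}), $\|[\psi(D/s),a]\|\to0$ as $s\to\infty$ when $\Lip_D(a)<\infty$. As $\|\psi(D/s)\|\le1$, this convergence holds uniformly on compact subsets of $\sa(\A)$. Choose $s_k\ge R$ increasing to infinity with $\com{\phi_n(K_n)}{\psi(D/s_k)}\le2^{-k-1}\theta^2$, and let
\[
h(x)=g(x)+\sum_{k\ge1}\psi(x/s_k).
\]
Then $h$ is odd, nondecreasing and unbounded, and $h(x)=x$ on $[-R,R]$. So $h(D)$ has compact resolvent. Lemma (\ref{l:comm}), on the span of the eigenvectors of $D$, gives $\com{\phi_n(K_n)}{h(D)}\le1$.

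On $G_n=G\oplus H_n^\infty$, let $D_n=h(D)\oplus(D_{K_n}+R)$. By Lemma (\ref{l:max}) and Theorem (\ref{t:triple}), $\Lip_{D_n}=\Lip_{K_n}$, so $(\A_n,G_n,D_n)$ is a metric spectral triple. The operators $D_n$ and $D$ agree up to $R$ on the spectral subspace of $D$ for $[-R,R]$. Steps 2 and 3 give the other hypotheses of Theorem (\ref{t:compare}), which bounds the distance by $2\eps$.
\end{proof}

If we may choose the triple on the limit, we can prescribe the rate and treat a whole family of sequences at once.

\begin{hypothesis}\label{h:tree}
For each finite word $s$ in the positive integers, including the empty word, we are given a unital separable C*-algebra $\A_s$ and unital *-monomorphisms $\A_s\to\A_{sk}$ for $k\ge1$. For an infinite word $x$, let $\A_x$ be the inductive limit along its prefixes. For distinct words $x,y$, finite or infinite, $n(x,y)$ is one more than the length of their longest common prefix.
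\end{hypothesis}

\begin{theorem}\label{t:tree}
Assume Hypothesis (\ref{h:tree}). Let $(\beta_n)_{n\ge1}$ decrease to $0$ in $(0,\frac12]$, and let $\eps_n>0$. There are metric spectral triples $\mathcal X_x$ on the algebras $\A_x$, for all finite and infinite words, such that for $x\ne y$ and $n=n(x,y)$,
\[
\max\{\prop(\mathcal X_x,\mathcal X_y),\spec(\mathcal X_x,\mathcal X_y)\}\le\beta_n+\eps_n .
\]
If $\A_\emptyset$ is infinite dimensional, they can be chosen so that, in addition,
\[
\dist(\mathcal X_x,\mathcal X_y)\ge\beta_n-\beta_{n+1}-\eps_n ,
\]
and $\dist(\mathcal X_x,\mathcal X_y)\ge\beta_n-\eps_n$ when $x$ is a prefix of $y$.
\end{theorem}

\begin{proof}
We may assume that $(\eps_n)$ is decreasing and $\eps_1\le1$. Two unital C*-algebras with a common unital C*-subalgebra both embed in their full amalgamated free product \cite[Theorem 4.2]{Pedersen}. Enumerate the finite words so that each follows its prefixes, amalgamate the $\A_s$ one at a time, and take the inductive limit. This places all the $\A_x$ compatibly in one separable C*-algebra $\A$, for which we use Hypothesis (\ref{h:ample}).

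If $\A_\emptyset$ is infinite dimensional, it contains a self-adjoint element with infinite spectrum. It therefore contains pairwise orthogonal positive elements $f_1,f_2,\dots$ of norm one. As $\sum_jf_j^2\le1$, they tend to zero strongly. If $\A_\emptyset$ is finite dimensional, omit the $f_j$ from what follows.

\emph{Construction.} We define compact generating sets $K_s\subseteq\sa(\A_s)$ containing $0$, by induction on the length of $s$ and then on its last letter. The set $K_\emptyset$ is arbitrary. Suppose that $K_s$ is defined and $s$ has length $n-1$. Choose:
\begin{itemize}
\item an index $i_s$, at least as large as those of the prefixes of $s$, for which Proposition (\ref{p:stable}) holds with $K_s$, $\beta_n$ and $\eps_n/2$,
\item a finite dimensional subspace $E_s\subseteq\sa(\A_s)$ with $B_{K_s}\subseteq_{\eps_n/2}E_s$, which exists by Theorem (\ref{t:lip}).
\end{itemize}
Given $k\ge1$, choose a finite set $I_{sk}$ of integers whose cardinality exceeds $\dim E_s$ and $\dim E_{sk'}$ for all $k'<k$. Taking its elements large enough, we arrange that
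\[
W_{sk}=\Big\{\beta_n\sum_{j\in I_{sk}}\pm f_j\Big\}\subseteq\Small_{i_s}(\beta_n),
\]
where all choices of signs are allowed. Let $Y_{sk}\subseteq\sa(\A_{sk})$ be a compact generating set, scaled so that it lies in $\Small_{i_s}(\beta_n)$. Put $K_{sk}=K_s\cup W_{sk}\cup Y_{sk}$.

For an infinite word $x$, let $K_x$ be the union of the $K_s$ over the prefixes $s$ of $x$. It generates $\A_x$, and it is compact because $\beta_n\to0$ and $0\in K_x$. For all words $x$, set $\mathcal X_x=(\A_x,H^\infty,D_{K_x})$.

If $s$ is a prefix of $x$ of length $n-1$, then $K_s\subseteq K_x\subseteq K_s\cup\Small_{i_s}(\beta_n)$. Proposition (\ref{p:stable}) gives
\begin{equation}\label{e:tree}
B_{K_s}\subseteq B_{K_x}\subseteq_{\beta_n+\eps_n/2}B_{K_s},\qquad\text{hence}\qquad B_{K_x}\subseteq_{\beta_n+\eps_n}E_s .
\end{equation}
It also shows that $D_{K_x}$ and $D_{K_s}$ agree up to $2/\eps_n$ on a subspace which depends only on $s$.

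\emph{Upper bound.} Let $s$ be the longest common prefix of $x$ and $y$. By the above, Theorem (\ref{t:compare}) applies with $G=H^\infty$, $\eps=\beta_n+\eps_n/2$ and $\delta=0$.

\emph{Lower bound.} By symmetry, we may assume that $y$ begins with $sk$, and that either $x=s$ or $x$ begins with $sk'$ for some $k'<k$. In the first case, let $E=E_s$ and $\gamma=\eps_n$. In the second, let $E=E_{sk'}$ and $\gamma=\beta_{n+1}+\eps_n$. In both cases $E\subseteq\sa(\A_x)$ and $\dim E<|I_{sk}|$, and $B_{K_x}\subseteq_\gamma E$ by (\ref{e:tree}).

Let $\Lip$ be a seminorm on $\sa(\A_y)\oplus\sa(\A_x)$ as in the definition of $\dist$, for which the state spaces are at Hausdorff distance less than $\rho$. For $j\in I_{sk}$, choose $\mu_j\in\St(\A_y)$ with $\mu_j(f_j)=1$. Then $\mu_j(f_l)=0$ for $l\ne j$. Choose $\nu_j\in\St(\A_x)$ with $\mathsf{mk}_\Lip(\mu_j,\nu_j)<\rho$. By the dimension count, there are real numbers $c_j$ with $\sum|c_j|=1$ such that $\sum c_j\nu_j$ vanishes on $E$.

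Let $a\in W_{sk}\subseteq B_{K_y}$ have the signs of the $c_j$. For $\kappa>1$, choose $b$ with $\Lip(a,b)\le\kappa$, so that $b\in\kappa B_{K_x}$. Then
\[
\beta_n=\sum_jc_j\mu_j(a)\le\kappa\rho+\sum_jc_j\nu_j(b)\le\kappa(\rho+\gamma).
\]
Hence $\dist(\mathcal X_x,\mathcal X_y)\ge\beta_n-\gamma$.
\end{proof}

\begin{corollary}
Let $\A$ be the limit of an inductive sequence $(\A_n)$ of unital separable C*-algebras with unital injective connecting maps, and let $r_n>0$. There are metric spectral triples on $\A$ and on the $\A_n$ such that the $n$-th is within $r_n$ of the limit for $\spec$, for every $n$.
\end{corollary}

\begin{proof}
Take $\A_s=\A_n$ for words $s$ of length $n$, choose $\beta_{n+1}+\eps_{n+1}\le r_n$, and follow any infinite word.
\end{proof}

\begin{corollary}\label{c:baire}
Assume Hypothesis (\ref{h:tree}), with $\A_\emptyset$ infinite dimensional. There are metric spectral triples on the $\A_x$ such that, for all infinite words $x,y$,
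\[
\tfrac14\,\mathsf d(x,y)\le\dist(\mathcal X_x,\mathcal X_y)\le\prop(\mathcal X_x,\mathcal X_y)\le\spec(\mathcal X_x,\mathcal X_y)\le\tfrac54\,\mathsf d(x,y).
\]
This applies in particular to the Bunce-Deddens algebras.
\end{corollary}

\begin{proof}
Take $\beta_n=2^{-n}$ and $\eps_n=2^{-n-2}$, and note that $\frac58<\frac{\sqrt2}2$.
\end{proof}

\begin{remark}
Separability cannot be dropped, since every quantum compact metric space is separable. Finite summability cannot be added to Corollary (\ref{c:exists}), since it forces the existence of a tracial state \cite{Connes}. The Dirac operators of Theorem (\ref{t:tree}) are positive, so they have trivial K-homology class, unlike those of Theorem (\ref{t:bd}). For the latter, we have proved the lower bound for $\prop$ and $\spec$ only. The lower bound for $\dist$ in Corollary (\ref{c:baire}) concerns a different family of triples.
\end{remark}

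\end{document}
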